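\documentclass[a4paper,10pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{restated}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}}{\par\medskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wid}{wd}
\newcommand{\cd}[2]{\lVert #1:#2\rVert}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}

\title{The Scale of Simple Groups of Superpolynomial Local Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
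Willis asked whether a non-discrete, compactly generated, topologically simple, totally disconnected, locally compact group can be uniscalar. We show that it cannot, unless the groups induced by a vertex stabiliser on the balls of radius $n$ in a Cayley--Abels graph have order at most $\exp(n^{C})$. No independence property and no linear structure is assumed. The proof rests on a criterion, valid in every totally disconnected, locally compact group, which detects non-trivial scale from finitely many periods of an axis.
\end{abstract}

\maketitle

\section{Introduction}

A totally disconnected, locally compact (t.d.l.c.) group is \emph{uniscalar} if each of its elements normalises a compact open subgroup. The obvious reason for this to happen is a compact open normal subgroup. Bhattacharjee--Macpherson \cite{BM03}, following Kepert--Willis \cite{KW01}, found a compactly generated uniscalar group which has none. There are no such examples among compactly generated $p$-adic Lie groups, by Gl\"ockner--Willis \cite{GW01}, or among groups with a trivalent Cayley--Abels graph, by \'Arnad\'ottir--Lederle--M\"oller \cite[Corollary~6.3]{ALM21}. Recently, Chijoff--Ferov--Tornier \cite{CFT26} excluded them among non-horocyclic $(P)$-closed groups acting on trees with compact vertex stabilisers, and asked what happens without Property~$(P)$.

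The central case is the class $\mathscr{S}$ of non-discrete, compactly generated, topologically simple t.d.l.c.\ groups. Willis \cite[Problem~4.1]{Wil07} asked whether a group in $\mathscr{S}$ can be uniscalar. Variants of his problem ask whether all its contraction groups can be trivial \cite[Question~3]{CRW17}, whether all its closed subgroups can be unimodular, and whether it can have a dense conjugacy class \cite[Section~5]{CM18}. Caprace--Reid--Willis \cite{CRW17} found non-trivial contraction groups whenever the centraliser lattice is non-trivial. That hypothesis provides two commuting locally normal subgroups and is a weak form of Property~$(P)$.

In this article, we answer all four questions under a hypothesis on size alone.

\begin{restated}{Definition}{def:growth}
Let $G\in\mathscr{S}$ and let $x$ be a vertex of a Cayley--Abels graph of $G$. The \textbf{local growth} of $G$ is the function $n\mapsto\log[G_{x}:G_{B(x,n)}]$. It is \textbf{polynomial} if it is bounded above by a polynomial, and \textbf{superpolynomial} otherwise.
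\end{restated}

\begin{restated}{Theorem}{thm:main}
Every group in $\mathscr{S}$ of superpolynomial local growth contains an element of scale greater than $1$.
\end{restated}

Local growth is at most exponential. It is exponential for the simple group $\Aut(T_{d})^{+}$, and linear for simple algebraic groups over local fields. Thus a uniscalar group in $\mathscr{S}$ would have to lie at the algebraic end of this range. We do not rule that out, so Willis' problem remains open for groups of polynomial local growth. For trees, Theorem~\ref{thm:main} takes the following form.

\begin{restated}{Corollary}{cor:trees}
Let $T$ be a locally finite tree, $v\in VT$, and let $G\le\Aut(T)$ be closed, cocompact and topologically simple. If $\log[G_{v}:G_{B(v,n)}]$ is not polynomially bounded then $G$ contains a translation of scale greater than $1$.
\end{restated}

The difficulty is that the scale is an infimum. The stabiliser of a long segment of an axis may still move the next edge while that of a longer segment does not. Property~$(P)$ prevents this. Our substitute is that it cannot happen once the derived length along the axis has grown quickly for long enough. Let $P$ be a pro-$p$ subgroup commensurated by $g$, and let $\dl_{P,g}(n)$ be the derived length of the action of $P$ on the cosets of $\bigcap_{i=0}^{n}g^{i}Pg^{-i}$.

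\begin{restated}{Theorem}{thm:criterion}
For every prime $p$ there is $\Lambda_{0}$ with the following property. Let $G$ be a t.d.l.c.\ group, $P\le G$ a pro-$p$ subgroup and $g\in G$. Suppose that $[P:P\cap g^{\pm1}Pg^{\mp1}]\le p^{m}$ and $\dl_{P,g}(\Lambda^{4})\ge\Lambda^{3}m$ for integers $\Lambda\ge\Lambda_{0}$ and $m\ge\Lambda^{2}$. Then $g$ normalises no compact open subgroup of $G$.
\end{restated}

This is in the spirit of Glauberman's work \cite{Gla71} on finite $p$-groups with an isomorphism between two subgroups of index $p$, but the index here is arbitrary. Its proof uses a fact about $p$-groups established in Section~\ref{sec:orbits}: at most points, the orbit of a subgroup of small index contains the orbit of a \emph{normal} subgroup of small index.

In Section~\ref{sec:derived} we show that superpolynomial local growth produces paths along which the derived length grows almost linearly. The argument is a quantitative version of the theorem that groups in $\mathscr{S}$ have no non-trivial abelian locally normal subgroup, see \cite[Theorem~A]{CRW17} and \cite[Theorem~2.2]{Wil07}. In Section~\ref{sec:main} we close such a path up to a periodic one that meets the criterion.

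\section{Preliminaries}

\subsection{Pro-$p$ Groups}
Subgroups of profinite groups are taken to be closed, and actions are continuous and on the left. We write $A^{g}:=g^{-1}Ag$ and $\log:=\log_{2}$. The derived series of $M$ is $M^{(j)}$, with $M':=M^{(1)}$, and the lower central series is $\gamma_{i}(M)$. The \textbf{codimension} of an open subgroup $A$ of a pro-$p$ group $M$ is $\cd{M}{A}:=\log_{p}[M:A]$. We use the following standard facts about pro-$p$ groups.
\begin{enumerate}[(F1)]
\item An open subgroup of codimension at most $j$ contains $M^{(j)}$. Also, $M^{(j)}\le\gamma_{2^{j}}(M)$, so an open normal subgroup of codimension less than $2^{j}$ contains $M^{(j)}$.
\item If $A_{1},\dots,A_{\mu}\unlhd M$ have product $L$, then $L^{(\mu j)}\le\prod_{i}A_{i}^{(j)}$ and, by Fitting's theorem, $\gamma_{\mu+1}(L)\le\prod_{i}A_{i}'$.
\item If a finite $p$-group $E$ is generated by $e_{1},\dots,e_{r}$, then every element of $E'$ equals $[x_{1},e_{1}]\cdots[x_{r},e_{r}]$ for some $x_{i}\in E$, see \cite[Lemma~1.23]{DDMS99}.
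\item The group $M^{(h)}$ is topologically generated by the values of the $h$-th derived word $\delta_{h}$, which has length $4^{h}$.
\end{enumerate}

\subsection{Cayley--Abels Graphs}
A \textbf{Cayley--Abels graph} of a t.d.l.c.\ group $G$ is a connected, locally finite graph $\Gamma$ on which $G$ acts vertex-transitively with compact open stabilisers. It exists whenever $G$ is compactly generated, see \cite{KM08}. Paths may repeat vertices, $B(y,n)$ is the ball of radius $n$ around $y$, and a subscript denotes a pointwise stabiliser. Fix $x\in V\Gamma$ and put $U:=G_{x}$ and $U_{n}:=G_{B(x,n)}$. When $G\in\mathscr{S}$, the action is faithful, so the $U_{n}$ form a basis of identity neighbourhoods.

\begin{definition}\label{def:growth}
The \textbf{local growth} of $G\in\mathscr{S}$ is the function $n\mapsto\log[U:U_{n}]$. It is \textbf{polynomial} if it is bounded above by a polynomial, and \textbf{superpolynomial} otherwise.
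\end{definition}

Suppose that $G$ acts on a second connected, locally finite graph, with compact open stabilisers and finitely many orbits. There is a constant $C$ such that every vertex within distance $n$ of a base vertex of that graph is fixed by $G_{B(y,C)}$ for some $y\in B(x,Cn+C)$, and hence by $U_{Cn+2C}$. In particular, the dichotomy in Definition~\ref{def:growth} does not depend on $\Gamma$.

\subsection{Willis theory}
The \textbf{scale} $s(g)$ of $g\in G$ is the least value of $[gKg^{-1}:gKg^{-1}\cap K]$ over compact open subgroups $K\le G$. It is a continuous class function, and $g$ normalises a compact open subgroup if and only if $s(g)=s(g^{-1})=1$. If $s(g)>1$ then $g$ lies in a closed non-unimodular subgroup. For these facts see \cite{Wil94,Wil01}.

\section{Orbits of Subgroups of Small Index}\label{sec:orbits}

A subgroup of codimension $k$ can have a normal core whose codimension is exponential in $k$. In this section, we show that the loss is only polynomial if we compare typical orbits rather than subgroups. The first step of the proof follows Babai's random choice of a base \cite{Bab81}. Throughout, $k\ge2$.

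\begin{lemma}\label{lem:generic}
Let $M$ be a pro-$p$ group acting transitively on a set $\Omega$ with $|\Omega|\le p^{k}$, let $A\le M$ have codimension at most $k$, and let $0<\varepsilon<1$. Then there is an open $N\unlhd M$ of codimension at most $k\lceil 18k^{2}\varepsilon^{-1}\ln p\rceil$ such that $N\omega\subseteq A\omega$ for a proportion at least $1-\varepsilon$ of the points $\omega\in\Omega$.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\Omega$, let $d(\alpha,\beta)$ be the probability that $Ag\alpha\neq Ag\beta$ for a Haar-random $g\in M$. This is an $M$-invariant pseudometric. Put $\eta:=\varepsilon/(6k)$ and $t:=\lceil 3k\eta^{-1}\ln p\rceil$, and choose $g_{1},\dots,g_{t}\in M$ independently at random. If $d(\alpha,\beta)>\eta$, the probability that $Ag_{i}\alpha=Ag_{i}\beta$ for all $i$ is at most $p^{-3k}$. Hence we may choose the $g_{i}$ so that this happens for no such pair. Then every element of $B:=\bigcap_{i}A^{g_{i}}$ moves every point by at most $\eta$, and the same holds for all conjugates of $B$. Let $N$ be the normal closure of $B$. Its codimension is at most $tk$.

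Fix $\omega\in\Omega$. If $E\le N$ and $E\omega\neq N\omega$, then some element of a conjugate of $B$ does not preserve $E\omega$. Adjoining it to $E$ multiplies the size of the orbit by at least $p$. Thus $N\omega=E\omega$ for a group $E$ generated by $r\le k$ elements $e_{i}$ of conjugates of $B$. By (F3), every element of $E$ acts on $\Omega$ as some
\[
e_{1}^{n_{1}}\cdots e_{r}^{n_{r}}[x_{1},e_{1}]\cdots[x_{r},e_{r}],
\]
which is a product of $3r$ elements of conjugates of $B$. Therefore $d(\omega,\beta)\le\varepsilon/2$ for all $\beta\in N\omega$.

By Markov's inequality, with probability at least $1-\varepsilon$, more than half of $N\omega$ lies in $A^{g}\omega$. As $N\omega$ is a block, $N\omega\cap A^{g}\omega$ is an orbit of its setwise stabiliser in $A^{g}$. So the size of this intersection is a power of $p$, and it must be all of $N\omega$. This says that $Ng\omega\subseteq Ag\omega$, and $g\omega$ is uniformly distributed in $\Omega$.
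\end{proof}

Taking $\varepsilon=p^{-\tau}/2$ and using (F1), we obtain the following. The constant $c$ is fixed from now on.

\begin{corollary}\label{cor:generic}
There is $c=c(p)\ge1$ with the following property. In the setting of Lemma~\ref{lem:generic}, let $\tau\ge0$ and $j\ge c(\tau+\log k)$. Then every subset of $\Omega$ of density at least $p^{-\tau}$ contains a point $\omega$ with $M^{(j)}\omega\subseteq A\omega$.
\end{corollary}

\begin{corollary}\label{cor:derived}
In the setting of Lemma~\ref{lem:generic}, let $h\in\mathbb{N}$ and $j\ge3c(h+\log k)$. If $M^{(j)}$ acts non-trivially on $\Omega$ then so does $A^{(h)}$.
\end{corollary}

\begin{proof}
By (F4), some value $\delta_{h}(v_{1},v_{2},\dots)$ with $v_{i}\in M^{(j-h)}$ moves a point $\alpha$. Let $\theta$ be the tuple of the $4^{h}+1$ points visited when this word is applied to $\alpha$ letter by letter. We have $j-h\ge c\log((4^{h}+1)k)$. Applied to the orbit $M\theta$, Corollary~\ref{cor:generic} thus gives $g\in M$ with $M^{(j-h)}g\theta\subseteq Ag\theta$. Choose $a_{i}\in A$ with $a_{i}g\theta=gv_{i}\theta$. Then $\delta_{h}(a_{1},a_{2},\dots)g\alpha=g\delta_{h}(v_{1},v_{2},\dots)\alpha\neq g\alpha$.
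\end{proof}

We say that a group $N$ \textbf{covers} a group $M$ \textbf{at} $\omega$ if $M\omega\subseteq N\omega$. In the next lemma there is no bound on the index of $N$.

\begin{lemma}\label{lem:transfer}
Let $Q$ be a pro-$p$ group acting on a set, and let $\omega$ be a point with $|Q\omega|\le p^{k}$. Let $M\unlhd Q$ and $N\unlhd H\le Q$, where $\cd{Q}{H}\le k$. Suppose that $|N\omega\cap M\omega|\ge p^{-\tau}|M\omega|$ and $j\ge3c(\tau+\log k)$. Then both $N'$ and $N\cap M$ cover $M^{(j)}$ at $\omega$.
\end{lemma}

\begin{proof}
The group $H\cap M_{\omega}$ acts by conjugation on the abelian group $N/N'N_{\omega}$, which has order at most $p^{k}$. The kernel $A$ of this action satisfies $\cd{M}{A}\le 2k+k^{2}\le k^{3}$. For $a\in A$ and $n\in N$, the element $ana^{-1}$ lies in both $N'nN_{\omega}$ and $(N\cap M)n$. Since $an\omega=ana^{-1}\omega$, we get
\[
An\omega\subseteq N'n\omega\cap(N\cap M)n\omega .
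\]
By Corollary~\ref{cor:generic}, some point $n\omega\in N\omega\cap M\omega$ satisfies $M^{(j)}n\omega\subseteq An\omega$. Now apply $n^{-1}$, which normalises $M^{(j)}$, $N'$ and $N\cap M$.
\end{proof}

\section{A Finite Criterion for Non-trivial Scale}\label{sec:criterion}

In this section, $G$ is any t.d.l.c.\ group, $P\le G$ is a pro-$p$ subgroup, not necessarily open, and $g\in G$ commensurates $P$. Put $P_{i}:=g^{i}Pg^{-i}$ and $P_{[a,b]}:=\bigcap_{i=a}^{b}P_{i}$.

\begin{definition}
The \textbf{width} of $(P,g)$ is the larger of $\cd{P}{P\cap P_{1}}$ and $\cd{P}{P\cap P_{-1}}$. We set $\dl_{P,g}(n):=\min\{j\mid P^{(j)}\le P_{[0,n]}\}$.
\end{definition}

Extending $[a,b]$ by one step lowers $P_{[a,b]}$ by a codimension of at most the width.

\begin{lemma}\label{lem:bounded}
If $g$ normalises a compact open subgroup $K$ then $\dl_{P,g}$ is bounded.
\end{lemma}

\begin{proof}
Choose an open $K_{0}\unlhd K$ so small that $K_{0}\cap P=K_{0}\cap P_{1}$, and put $K_{\infty}:=\bigcap_{i\in\mathbb{Z}}g^{i}K_{0}g^{-i}$. Then $K_{\infty}\cap P_{i}$ does not depend on $i$. The image of $P\cap K$ in $K/K_{\infty}$ embeds in a product of $p$-groups of order at most $[K:K_{0}]$, so it is soluble. As $P\cap K$ is open in $P$, some $P^{(j)}$ lies in $K_{\infty}\cap P$ and hence in every $P_{i}$.
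\end{proof}

The following proposition is the heart of the criterion. We find an orbit which, once covered by a group $N$, is covered again by $N'$ one period later.

\begin{proposition}\label{prop:renewal}
There is $\Lambda_{0}=\Lambda_{0}(p)\ge12$ with the following property. Let $\Lambda\ge\Lambda_{0}$ and $m\ge\Lambda^{2}$ be integers. Suppose that $(P,g)$ has width at most $m$ and that $\dl_{P,g}(\Lambda^{4})\ge\Lambda^{3}m$. Then $\dl_{P,g}(t)\ge t$ for all $t\le m^{6}$.
\end{proposition}

\begin{proof}
Put
\[
J:=\Big\lfloor\frac{m}{4\Lambda}\Big\rfloor,\quad D:=\Big\lfloor\frac{J}{2}\Big\rfloor,\quad \tau:=\Big\lfloor\frac{J}{10c}\Big\rfloor,\quad Z:=\Big\lceil\frac{2m}{\tau}\Big\rceil,\quad k:=m^{7}.
\]
For large $\Lambda_{0}$ we have $J\ge\sqrt{m}/5$ and $Z\le101c\Lambda$, and therefore
\[
D\ge3c(\tau+1+\log k),\qquad Z^{2}+1\le\Lambda^{3}/4,\qquad (Z+1)m\le k.
\]
For $M\le P$, define $\sh(M):=(M\cap P_{1})^{g}\le P$ and $b_{M}(y,z):=\cd{M\cap P_{[0,y]}}{M\cap P_{[0,z]}}$. The number $b_{M}(y,z)$ is monotone in $M$, additive over intervals and at most $(z-y)m$. Moreover, $b_{\sh(M)}(y,z)=b_{M}(y+1,z+1)$. Let $\omega_{z}$ denote the trivial coset in $P/P_{[0,z]}$.

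\smallskip
\emph{Step 1: choice of the orbit.} Define $M_{0}:=P$ and $M_{i+1}:=\sh(M_{i}^{(J)})$. This sequence is decreasing, and $M_{i}\unlhd P_{[-i,0]}$.

We claim that $M_{i}\not\le P_{1}$ for $i\le\Lambda^{3}/4$. By (F1) we always have $M_{l+1}\ge(M_{l}^{(J+m)})^{g}$. If $M_{i}\le P_{1}$ then also $M_{l+1}=(M_{l}^{(J)})^{g}$ for all $l\ge i$. For $n:=\Lambda^{4}$ this gives $(P^{(nJ+im)})^{g^{n}}\le M_{n}\le P_{[-n,0]}$. Hence $\dl_{P,g}(n)\le nJ+im\le\Lambda^{3}m/2$, a contradiction.

The numbers $b_{M_{i}}(0,Z)$ decrease with $i$ and are at most $Zm$. So for some $i\le Z^{2}$, the groups $M:=M_{i}$ and $M^{*}:=M_{i+1}$ satisfy $b_{M}(0,Z)-b_{M^{*}}(0,Z)\le\tau$. By the claim, $M^{*}\not\le P_{1}$. Furthermore,
\[
b_{M}(1,Z+1)-b_{M^{(J)}}(1,Z+1)\le b_{M}(0,Z)+m-b_{M^{*}}(0,Z)\le m+\tau\le Z\tau .
\]
Hence there is $z\in\{1,\dots,Z\}$ such that
\begin{equation}\label{eq:fresh}
b_{M}(z,z+1)-b_{M^{(J)}}(z,z+1)\le\tau\qquad\text{and}\qquad|M^{*}\omega_{z}|\ge p^{-\tau}|M\omega_{z}|.
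\end{equation}
Put $Q:=P_{[-i,0]}$, so that $M\unlhd Q$.

\smallskip
\emph{Step 2: if $N\unlhd H\le Q$ with $\cd{Q}{H}\le k$, and $N$ covers $M^{*}$ at $\omega_{z}$, then so does $\sh(N')$.} By \eqref{eq:fresh} and Lemma~\ref{lem:transfer}, the group $L:=N\cap M\unlhd H$ covers $M^{(D)}$ at $\omega_{z}$. Choose a chain $P_{[0,z]}=F_{0}>\dots>F_{l}=P_{[0,z+1]}$ with all indices equal to $p$, and let $\alpha_{y}$ be the trivial coset in $P/F_{y}$. Call $y\ge1$ \emph{active} for $E\le P$ if $E\cap F_{y-1}\not\le F_{y}$. The ratio $|E\alpha_{y}|/|E\alpha_{y-1}|$ is $p$ if $y$ is active for $E$, and $1$ otherwise.

We show by induction on $y\ge0$ that $L'$ covers $M^{(2D)}$ at $\alpha_{y}$. By the induction hypothesis, every index below $y$ that is active for $M^{(J)}$ is active for $L$. By \eqref{eq:fresh}, at most $\tau+1$ indices up to $y$ are therefore active for $M$ but not for $L$. The group $E:=LM^{(D)}$ lies in $M$ and satisfies $E\alpha_{0}=L\alpha_{0}$. Hence $|E\alpha_{y}|\le p^{\tau+1}|L\alpha_{y}|$. Since $L$ permutes the $M^{(D)}$-orbits in $E\alpha_{y}$ transitively, $L\alpha_{y}$ has density at least $p^{-\tau-1}$ in each of them. Lemma~\ref{lem:transfer}, applied to $M^{(D)}$ and $L$, completes the induction.

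In particular, $M^{(J)}\subseteq N'P_{[0,z+1]}$. Intersecting with $P_{1}$ and conjugating by $g$ yields $M^{*}\subseteq\sh(N')P_{[0,z]}$, as required.

\smallskip
\emph{Step 3: iteration.} Put $N_{0}:=M$ and $N_{t+1}:=\sh(N_{t}')$. Then $N_{t}$ is normal in $P_{[-i-t,0]}$, which has codimension at most $tm$ in $Q$. By Step~2, $N_{t}$ covers $M^{*}$ at $\omega_{z}$ for all $t\le m^{6}$, and so $N_{t}\not\le P_{1}$. As $N_{t}\le(P^{(t)})^{g^{t}}$, we obtain $P^{(t)}\not\le P_{t+1}$, which gives $\dl_{P,g}(t+1)\ge t+1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $(P,g)$ has width at most $m$ and $\dl_{P,g}(\Lambda^{4})\ge\Lambda^{3}m$ for integers $\Lambda\ge\Lambda_{0}$ and $m\ge\Lambda^{2}$. Then $g$ normalises no compact open subgroup of $G$.
\end{theorem}

\begin{proof}
Put $\widetilde{P}:=P_{[0,4m]}$, $\widetilde{g}:=g^{4m}$, $\widetilde{\Lambda}:=2m$ and $\widetilde{m}:=4m^{2}=\widetilde{\Lambda}^{2}$. Then $(\widetilde{P},\widetilde{g})$ has width at most $\widetilde{m}$, and $P^{(\widetilde{m})}\le\widetilde{P}$ by (F1). For $t:=4m(\widetilde{\Lambda}^{4}+1)\le m^{6}$, Proposition~\ref{prop:renewal} gives
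\[
\dl_{\widetilde{P},\widetilde{g}}(\widetilde{\Lambda}^{4})\ge\dl_{P,g}(t)-\widetilde{m}\ge2\widetilde{\Lambda}^{5}-\widetilde{m}\ge\widetilde{\Lambda}^{3}\widetilde{m}.
\]
Thus $(\widetilde{P},\widetilde{g})$ satisfies the hypothesis with larger parameters, and we may repeat this indefinitely. An upper bound for $\dl_{P,g}$ is also one for $\dl_{\widetilde{P},\widetilde{g}}$. Hence $\dl_{P,g}$ is unbounded, and Lemma~\ref{lem:bounded} applies.
\end{proof}

\section{Derived Length in Simple Groups}\label{sec:derived}

From now on, $G\in\mathscr{S}$ acts on a Cayley--Abels graph $\Gamma$, and $P$ is a Sylow pro-$p$ subgroup of $U=G_{x}$. Put $f(n):=\cd{P}{P\cap U_{n}}$. The letter $C$ denotes constants that depend only on $G$, $\Gamma$ and $P$, and may change between occurrences.

For a path $\pi$ of length $n$ starting at $x$, we have $\cd{P}{P_{\pi}}\le Cn$. By (F1),
\begin{equation}\label{eq:deep}
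P^{(j)}\le U_{\lfloor j/C\rfloor}\qquad(j\in\mathbb{N}).
\end{equation}
Let $\calC$ be the commensurator of $P$ in $G$. For $g\in\calC$, write $\wid(g)$ for the width of $(P,g)$. This function is subadditive and vanishes on $P$. For open $H\le P$ we have
\begin{equation}\label{eq:width}
\cd{P}{P\cap H^{g}}\le\wid(g)+\cd{P}{H}.
\end{equation}
The first part of the following lemma is due to Reid \cite{Rei13}.

\begin{lemma}\label{lem:sylow}
The group $\calC$ is dense in $G$. For every path $\pi$ of length $n$ from $x$ to $y$ there is $g_{\pi}\in\calC$ with $g_{\pi}x=y$, $(P_{\pi})^{g_{\pi}}\le P$ and $\wid(g_{\pi})\le Cn$.
\end{lemma}

\begin{proof}
Let $h\in G$ and let $K\le U\cap hUh^{-1}$ be open. Both $P\cap K$ and $hPh^{-1}\cap K$ have finite index in Sylow subgroups of $K$. By Sylow's theorem, $Kh$ meets $\calC$.

For a neighbour $y$ of $x$, the group $P_{y}$ has finite index in a Sylow subgroup of $G_{y}$. This Sylow subgroup equals $s_{y}Ps_{y}^{-1}$ for some $s_{y}$ with $s_{y}x=y$, and then $s_{y}\in\calC$. Take $g_{\pi}$ to be the product of the $n$ elements $s_{y}$ that trace out $\pi$.
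\end{proof}

The next lemma is the form in which we use simplicity.

\begin{lemma}\label{lem:simple}
Let $\mathcal{O}$ be a finite family of non-empty open subsets of $G$. There are a finite set $\Sigma\subseteq\calC$ and $r\in\mathbb{N}$ with the following property. Whenever $u\in U\setminus U_{1}$, $u_{\sigma}\in uU_{r}$ and $h_{\sigma}\in\sigma U_{r}$ for $\sigma\in\Sigma$, every member of $\mathcal{O}$ contains a product of at most $r$ of the elements $(u_{\sigma}^{h_{\sigma}})^{\pm1}$.
\end{lemma}

\begin{proof}
Fix $u$. The closed subgroup generated by its $\calC$-conjugates is normal, because $\calC$ is dense, and so it equals $G$. By continuity, there are $\Sigma$ and $r$ that work for $u$, and they then work for all of $uU_{r}$. Enlarging $\Sigma$ and $r$ preserves the property, so the claim follows from compactness of $U\setminus U_{1}$.
\end{proof}

We apply Lemma~\ref{lem:simple} twice. Let $\mathcal{O}_{0}$ consist of the sets $\{g\in G\mid gx=y\}$, where $y$ is a neighbour of $x$, and let $\Sigma_{0}$ and $r_{0}$ be the resulting data. Then let $\Sigma$ and $r$ be the data for $\mathcal{O}_{0}\cup\{\sigma U_{r_{0}}\mid\sigma\in\Sigma_{0}\}$, and put $\mu:=|\Sigma|$. These remain fixed.

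\begin{definition}
A \textbf{system} consists of open subgroups $H_{\sigma}\le P$, normal subgroups $N_{\sigma}\unlhd H_{\sigma}$ and elements $u_{\sigma}\in N_{\sigma}\cap uU_{r}$ for $\sigma\in\Sigma$, where $u\in U\setminus U_{1}$ does not depend on $\sigma$. Its \textbf{words} are the products of the elements $(u_{\sigma}^{\sigma})^{\pm1}$. For an open subgroup $V$ of $P\cap\bigcap_{\sigma}H_{\sigma}^{\sigma}$, we put
\[
L(V):=\prod\nolimits_{\sigma\in\Sigma}(V\cap N_{\sigma}^{\sigma})\unlhd V.
\]
\end{definition}

By the choice of $\Sigma$, every vertex at distance $n$ from $x$ equals $ex$ for a word $e$ of length at most $rn$. As in \cite{CRW17}, the product $L(V)$ is almost invariant under words. We need to know the cost in codimension.

\begin{lemma}\label{lem:transport}
For every word $e$ of length $n$ there is an open subgroup $V[e]\le V$ with $\cd{V}{V[e]}\le Cn(\cd{P}{V}+1)$ such that $eve^{-1}\in L(V)v$ for all $v\in V[e]$.
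\end{lemma}

\begin{proof}
Let $a=(u_{\sigma}^{\sigma})^{\pm1}$. If $v\in V\cap V^{a}$ then $ava^{-1}v^{-1}\in V\cap N_{\sigma}^{\sigma}$, because $V$ normalises $N_{\sigma}^{\sigma}$. By \eqref{eq:width}, we have $\cd{V}{V\cap V^{a}}\le C+\cd{P}{V}$. Now put $V[1]:=V$ and, inductively, $V[ae]:=\{v\in V[e]\mid eve^{-1}\in V\cap V^{a}\}$.
\end{proof}

\begin{proposition}\label{prop:nonabelian}
There is a constant $C_{1}\in\mathbb{N}$ with the following property. Let $R\ge2$ and $k\ge1$ be integers with $f(R)>kR^{C_{1}}$. If $N\unlhd H\le P$ with $\cd{P}{H}\le k$ and $N\not\le U_{1}$, then $N'\not\le U_{C_{1}R}$.
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that $b_{y}\in G$ satisfies $b_{y}x=y$ for every neighbour $y$ of $x$. Then
\begin{equation}\label{eq:move}
v\in U\setminus U_{n}\quad\Longrightarrow\quad v^{b_{y}}v^{-1}\notin U_{n}\ \text{ for some }y.
\end{equation}
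Indeed, $v\in U_{l}\setminus U_{l+1}$ for some $l<n$, and $v$ acts non-trivially on some $B(y,l)$. For this $y$ we have $v^{b_{y}}\notin U_{l}$.

Pick $u\in N\setminus U_{1}$ and consider the system with $(H_{\sigma},N_{\sigma},u_{\sigma})=(H,N,u)$ for all $\sigma$. Put $V:=P\cap\bigcap_{\sigma}H^{\sigma}$ and $L:=L(V)$. For open $Y\le V$, write $\kappa(Y):=\cd{P}{Y}+1$. Note that $\kappa(V)\le Ck$ and $L(Y)\le L\cap Y$. We make two claims for all $Y$ such that $\kappa(Y)<f(R)/C$.
\begin{enumerate}[(a)]
\item We have $L\cap Y\not\le U_{R}$.
\item If $i\ge1$, $n\ge CR$ and $\gamma_{i+1}(L\cap Y)\le U_{n}$, then there is $Y^{*}\le Y$ with $\kappa(Y^{*})\le CR\,\kappa(Y)$ and $\gamma_{i}(L\cap Y^{*})\le U_{n-CR}$.
\end{enumerate}

For (a), choose words $b_{y}$ of length at most $r$ with $b_{y}x=y$. The group $\bigcap_{y}Y[b_{y}^{-1}]$ has codimension less than $f(R)$ in $P$, so it contains some $v\notin U_{R}$. All the elements $v^{b_{y}}v^{-1}$ lie in $L(Y)$, and \eqref{eq:move} applies.

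For (b), take $a\in(L\cap Y)\setminus U_{R}$. There is a word $e$ of length at most $CR$ with $a^{e}\in U\setminus U_{1}$. For $\sigma\in\Sigma_{0}$, choose a word $h_{\sigma}\in\sigma U_{r_{0}}$ of length at most $r$, and put $e_{\sigma}:=eh_{\sigma}$. By the choice of $\Sigma_{0}$, there are products $b_{y}$ of at most $r_{0}$ of the elements $(a^{e_{\sigma}})^{\pm1}$ with $b_{y}x=y$. Put $Y^{*}:=\bigcap_{\sigma\in\Sigma_{0}}Y[e_{\sigma}]$, so that $e_{\sigma}(L\cap Y^{*})e_{\sigma}^{-1}\le L\cap Y$.

Let $v\in\gamma_{i}(L\cap Y^{*})$. Then $e_{\sigma}ve_{\sigma}^{-1}\in\gamma_{i}(L\cap Y)$ commutes with $a$ modulo $U_{n}$. Hence the commutators of $v$ with $(a^{e_{\sigma}})^{\pm1}$ lie in $U_{n-CR}$. Each $a^{e_{\sigma}}=(a^{e})^{h_{\sigma}}$ moves $x$ a bounded distance. After enlarging $C$, we therefore have $v^{b_{y}}v^{-1}\in U_{n-CR}$ for all $y$. By \eqref{eq:move}, $v\in U_{n-CR}$, which proves (b).

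Finally, suppose that $N'\le U_{C_{1}R}$. Then $\gamma_{\mu+1}(L)\le U_{C_{1}R-C}$ by (F2). Apply (b) $\mu$ times, starting with $Y=V$. The values of $\kappa$ stay below $k(CR)^{\mu+1}$, so this is permitted when $C_{1}$ is large. For large $C_{1}$ we arrive at a subgroup $Y$ with $L\cap Y\le U_{R}$, contrary to (a).
\end{proof}

\begin{corollary}\label{cor:path}
Suppose that $f$ is not polynomially bounded. Then there are arbitrarily large integers $R$ for which some path of length at most $CR^{21}$ starting at $x$ is not fixed pointwise by $P^{(R^{20})}$.
\end{corollary}

\begin{proof}
Take a large $R$ with $f(R)>R^{22+C_{1}}$. For $j\le R^{20}$, we construct a path $\pi_{j}$ from $x$ of length at most $C+jC_{1}R$ such that $P^{(j)}\cap P_{\pi_{j}}$ moves a neighbour of its last vertex. The path $\pi_{0}$ exists because $P\neq1$.

Given $\pi=\pi_{j}$, apply Proposition~\ref{prop:nonabelian} with $k=R^{22}$ to $H:=(P_{\pi})^{g_{\pi}}$ and $N:=(P^{(j)}\cap P_{\pi})^{g_{\pi}}$. Some element of $N'$ fixes a path from $x$ of length less than $C_{1}R$ and moves a neighbour of its last vertex. Append the $g_{\pi}$-image of this path to $\pi_{j}$. Adding one more edge to the final path proves the claim.
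\end{proof}

\section{Uniscalar Simple Groups}\label{sec:main}

We now turn the path of Corollary~\ref{cor:path} into an axis. The element we construct has the form $g=\sigma wb$. Here $b$ travels along the path, $w\in P$ rotates it, and $\sigma\in\Sigma$ joins one period to the next. For a single period, Lemma~\ref{lem:transport} shows that some $\sigma$ works for a typical $w$. The problem is that the same $\sigma$ and $w$ must serve in every period, while the groups arriving from earlier periods already depend on them. We therefore choose $w$ gradually, following all $\sigma$ at once, and keep enough freedom in $w$ to show that not every $\sigma$ can fail.

\begin{theorem}\label{thm:main}
Every group in $\mathscr{S}$ of superpolynomial local growth contains an element of scale greater than $1$.
\end{theorem}

\begin{proof}
The prime divisors of $[U:U_{n}]$ are at most the degree of $\Gamma$. Hence we may choose $p$ so that $f$ is not polynomially bounded. Take $R$ and a path $\pi$ as in Corollary~\ref{cor:path}. Throughout, $R$ is as large as needed in terms of the constants. Put
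\[
j_{0}:=R^{18},\qquad q:=R^{16},\qquad k:=R^{60},\qquad D:=\lceil c\log k\rceil .
\]

\smallskip
\emph{Step 1: a target on the path.} Let $\ell(i)$ be the length of the longest initial segment of $\pi$ fixed by $P^{(i)}$. The interval $[R^{20}/2,R^{20}]$ contains at least $R^{2}/5$ disjoint intervals of length $2j_{0}$. One of them, say $[a,a+2j_{0}]$, satisfies $\ell(a+2j_{0})-\ell(a)\le CR^{19}$. Shorten $\pi$ to length $\ell(a+2j_{0})+1$. Let $y$ be the vertex at position $\ell(a)$, let $Q_{0}$ be the stabiliser in $P$ of the segment up to that position, and put $W_{0}:=P^{(a)}\le Q_{0}$. By \eqref{eq:deep}, there is a radius $\rho$ such that
\begin{equation}\label{eq:rho}
W_{0}\le U_{\rho}\qquad\text{and}\qquad E:=Q_{0}\cap G_{B(y,\rho)}\le P_{\pi}.
\end{equation}

Refine the stabilisers of the initial segments of $\pi$ to a chain $P=F_{0}>\dots>F_{n}=P_{\pi}$ with all indices equal to $p$. Let $K_{i}$ be the normal core of $F_{i}$ in $P$. We have $n\le CR^{21}<2^{j_{0}}$ and $W_{0}^{(2j_{0})}\not\le K_{n}$. By (F1), the group $W_{0}^{(j_{0})}$ therefore acts non-trivially on some $S:=K_{i}/K_{i+1}$.

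Let $\chi:S\to F_{i}/F_{i+1}\cong\mathbb{F}_{p}$ be the natural map. Its $P$-conjugates separate the points of $S$. So $S$ is a finite $\mathbb{F}_{p}P$-module, and the normal subgroup $W_{0}^{(j_{0})}$ of $P$ moves the point $\chi$ of the dual module. The group $F_{i}$ fixes $\chi$. Hence $|P\chi|\le p^{k}$, and the normal subgroup $E$ of $Q_{0}$ acts trivially on $Q_{0}\chi$.

Let $(z,z')$ be the edge of $\pi$ to which the step $F_{i}>F_{i+1}$ belongs, and let $F\ge F_{i}$ be the stabiliser in $P$ of the segment preceding this edge. Lemma~\ref{lem:sylow} gives $b\in\calC$ with $bx=z$, $F^{b}\le P$ and $\wid(b)\le CR^{21}$. We record the following.
\begin{enumerate}[($*$)]
\item If $W\unlhd Q\le P$ with $\cd{P}{Q}<2^{h}$, and $W^{(h+1)}$ moves $\chi$, then $(W\cap F)^{b}\not\le U_{1}$.
\end{enumerate}
To see this, let $S_{Q}$ and $S_{W}$ be the images of $K_{i}\cap Q$ and $K_{i}\cap W$ in $S$, and put $Y:=W^{(h)}$. As $\dim S/S_{Q}<2^{h}$, the group $Y$ acts trivially on $S/S_{Q}$. Hence
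\[
[S,Y']\subseteq[[S,Y],Y]\subseteq[S_{Q},W]\subseteq S_{W}.
\]
Since $Y'$ moves $\chi$, the map $\chi$ is non-zero on $S_{W}$. Thus $W$ meets $F_{i}\setminus F_{i+1}$, and the elements of this set lie in $F$ and move $z'$.

\smallskip
\emph{Step 2: a minimal pair.} Put $j_{l+1}:=\lfloor j_{l}/(12c\mu)\rfloor$. Say that a pair $(Q,W)$ has \emph{level} $l$ if
\[
W\unlhd Q\le Q_{0},\qquad W\le W_{0},\qquad\cd{P}{Q}\le(l+1)R^{38},\qquad W^{(j_{l})}\text{ moves }\chi .
\]
The pair $(Q_{0},W_{0})$ has level $0$. Let $\calD(W)$ be the image of $(W\cap F)^{b}$ in $U/U_{r}$. This finite group does not depend on $R$. So after at most $\log|U/U_{r}|$ replacements we reach a pair $(Q,W)$ of some level $l\le C$ with the following property.
\begin{enumerate}[($**$)]
\item Every pair $(\widetilde{Q},\widetilde{W})$ of level $l+1$ with $\widetilde{W}\le W$ satisfies $\calD(\widetilde{W})=\calD(W)$.
\end{enumerate}
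Put $j:=j_{l+1}$, so that $j\ge R^{18}/C$. Using ($*$), fix $u\in(W\cap F)^{b}\setminus U_{1}$.

For $\sigma\in\Sigma$ and $w\in W$, let $g:=\sigma wb$. Define groups $N_{t}(\sigma,w)\unlhd H_{t}(\sigma,w)$ by
\[
H_{0}:=N_{0}:=P,\qquad H_{t+1}:=P\cap H_{t}^{g},\qquad N_{t+1}:=P\cap(N_{t}^{(j)})^{g}.
\]
We have $\wid(g)\le CR^{21}$, so \eqref{eq:width} gives $\cd{P}{H_{t}}\le CR^{37}$ for $t\le q$. Our aim is to find $\sigma$ and $w$ such that $N_{q}(\sigma,w)$ meets $uU_{r}$.

\smallskip
\emph{Step 3: choosing the rotation gradually.} For $t\le q$, we construct $w_{t}\in W$ and $X_{t}\le W$ with $\cd{W}{X_{t}}\le tR^{38}$ such that
\begin{enumerate}[(i)]
\item for all $\sigma\in\Sigma$ and $s\le t$, the groups $H_{s}(\sigma,w)$ and $N_{s}(\sigma,w)$ do not depend on $w\in X_{t}w_{t}$, and
\item $X_{t}$ covers $W^{(tD)}$ at $w_{t}\chi$.
\end{enumerate}
Start with $X_{0}:=W$ and $w_{0}:=1$. Given $X_{t}$ and $w_{t}$, put
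\[
X_{t+1}:=X_{t}\cap\bigcap\nolimits_{\sigma\in\Sigma}H_{t}(\sigma,w_{t})^{\sigma}.
\]
The codimension bound follows from \eqref{eq:width}. Apply Corollary~\ref{cor:generic} to $M:=W^{(tD)}$, its subgroup $M\cap X_{t+1}$ and its orbit $Mw_{t}\chi$. We obtain a point of this orbit at which $X_{t+1}$ covers $W^{((t+1)D)}$. By (ii), this point is $w_{t+1}\chi$ for some $w_{t+1}\in X_{t}w_{t}$. Property (i) persists because $X_{t+1}w_{t+1}\subseteq X_{t}w_{t}$ and $X_{t+1}$ normalises both $H_{t}(\sigma,w_{t})^{\sigma}$ and $N_{t}(\sigma,w_{t})^{\sigma}$.

\smallskip
\emph{Step 4: some $N_{q}(\sigma,w_{q})$ meets $uU_{r}$.} Suppose not. Since $u\in N_{0}$, there is for every $\sigma$ an index $t_{\sigma}<q$ such that $N_{\sigma}:=N_{t_{\sigma}}(\sigma,w_{q})$ meets $uU_{r}$ but $N_{t_{\sigma}+1}(\sigma,w_{q})$ does not. Together with $H_{\sigma}:=H_{t_{\sigma}}(\sigma,w_{q})$ and any $u_{\sigma}\in N_{\sigma}\cap uU_{r}$, these groups form a system. Put $V:=Q\cap\bigcap_{\sigma}H_{\sigma}^{\sigma}$, so that $\cd{P}{V}\le(l+2)R^{38}$.

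Choose a word $e$ of length at most $CR^{21}$ with $ex=y$, and put $X:=W\cap V[e]$. By Lemma~\ref{lem:transport}, we have $\cd{W}{X}\le k$. For $v\in X$, the element $eve^{-1}$ lies in $L(V)v\subseteq V$, and it fixes $B(y,\rho)$ by \eqref{eq:rho}. Therefore
\[
X\le L(V)(E\cap V).
\]
The groups $W\cap V$, $E\cap V$ and $B_{\sigma}:=W\cap V\cap N_{\sigma}^{\sigma}$ are normal in $V$. Hence
\[
X'\le[L(V)(E\cap V),W\cap V]\le(E\cap V)\prod\nolimits_{\sigma}B_{\sigma}.
\]
For $h:=2\mu j+1$, fact (F2) now gives
\begin{equation}\label{eq:pieces}
X^{(h)}\le(E\cap V)\prod\nolimits_{\sigma}B_{\sigma}^{(2j)}.
\end{equation}

The group $W^{(j_{l})}$ moves $w_{q}\chi$. Moreover, $j_{l}-qD\ge3c(h+\log k)$, because $6c\mu j\le j_{l}/2$ and $j_{l}\ge R^{18}/C$. Apply Corollary~\ref{cor:derived} to $M:=W^{(qD)}$ and $M\cap X$. It shows that $X^{(h)}$ moves a point of $Mw_{q}\chi$. By (ii), this point is $w\chi$ for some $w\in X_{q}w_{q}$. As $E$ fixes $w\chi$, we conclude from \eqref{eq:pieces} that $B_{\sigma}^{(2j)}$ moves $w\chi$ for some $\sigma$.

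Consequently, $\widetilde{Q}:=V^{w}$ and $\widetilde{W}:=(B_{\sigma}^{(j)})^{w}\le W$ form a pair of level $l+1$. By ($**$), the group $(\widetilde{W}\cap F)^{b}$ meets $uU_{r}$. On the other hand, (i) gives
\[
(\widetilde{W}\cap F)^{b}\le P\cap(N_{\sigma}^{(j)})^{\sigma wb}=N_{t_{\sigma}+1}(\sigma,w)=N_{t_{\sigma}+1}(\sigma,w_{q}).
\]
This contradicts the choice of $t_{\sigma}$.

\smallskip
\emph{Step 5: applying the criterion.} Let $g:=\sigma w_{q}b$, with $\sigma$ as provided by Step~4. Then $N_{q}\not\le U_{1}$ and $N_{q}\le(P^{(qj)})^{g^{q}}$. The group $P^{*}:=P\cap U_{1}$ contains $P^{(f(1))}$, and so
\[
\dl_{P^{*},g}(q)\ge qj-f(1)\ge R^{34}/C .
\]
Choose an integer $m$ with $R^{21}\le m\le CR^{21}$ that bounds the width of $(P^{*},g)$, and put $\Lambda:=R^{4}$. Then $q=\Lambda^{4}$, $m\ge\Lambda^{2}$ and $\Lambda^{3}m\le CR^{33}$. For large $R$, Theorem~\ref{thm:criterion} shows that $g$ normalises no compact open subgroup. Hence $s(g)>1$ or $s(g^{-1})>1$.
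\end{proof}

For the same groups, this settles the variants of Willis' problem mentioned in the introduction.

\begin{corollary}
Let $G\in\mathscr{S}$ have superpolynomial local growth. Then $G$ has an element with non-trivial contraction group and a closed non-unimodular subgroup, and it has no dense conjugacy class. Moreover, $G$ has a smallest non-trivial abstract normal subgroup, which is simple.
\end{corollary}

\begin{proof}
Take $g\in G$ with $s(g)>1$. It lies in a closed non-unimodular subgroup, and $g^{-1}$ has non-trivial contraction group by \cite{BW04}. The scale is a non-constant continuous class function, so no conjugacy class is dense. By \cite{CRW14}, the last assertion holds in every topologically simple t.d.l.c.\ group with a non-trivial contraction group.
\end{proof}

\begin{corollary}\label{cor:trees}
Let $T$ be a locally finite tree, $v\in VT$, and let $G\le\Aut(T)$ be closed, cocompact and topologically simple. If $\log[G_{v}:G_{B(v,n)}]$ is not polynomially bounded then $G$ contains a translation of scale greater than $1$.
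\end{corollary}

\begin{proof}
The group $G$ is compactly generated and non-discrete, so $G\in\mathscr{S}$. Its local growth is superpolynomial by the remark after Definition~\ref{def:growth}. Theorem~\ref{thm:main} gives an element of scale greater than $1$. This element lies in no compact open subgroup, so it neither fixes a vertex nor inverts an edge.
\end{proof}

If the local growth is polynomial then $P/(P\cap U_{n})$ has derived length $O(\log n)$ by (F1). This is far below what Theorem~\ref{thm:criterion} requires, so the remaining case of Willis' problem calls for a different method.

\begin{question}
Can a group in $\mathscr{S}$ of polynomial local growth be uniscalar?
\end{question}

\end{document}
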